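\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{corb}{Corollary~B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\conc{{}^\smallfrown}
\renewcommand\mid{\mathrel{|}\allowbreak}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\pl}{P\ell}

\title{A short construction of transformations of the transfinite plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rinot and Zhang derived the transformation principle $\pl_1$ from each of three hypotheses:
square, a nonreflecting stationary set, and a stationary subset of an inaccessible cardinal that does not reflect at inaccessibles.
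We give a short, self-contained proof of their theorem, in which one construction serves all three cases and no oscillation oracle is needed.

The proof also yields the maximal number of colors in the third case.
In particular, $\kappa\nrightarrow[\kappa]^2_\kappa$ holds for every inaccessible $\kappa$ having a stationary set that does not reflect at inaccessibles.
\end{abstract}
\maketitle

\section{Introduction}

Ramsey's theorem fails badly at many uncountable cardinals.
Using walks on ordinals, Todorcevic \cite{Tod87} showed that if a regular uncountable cardinal $\kappa$ has a nonreflecting stationary subset,
then $\kappa\nrightarrow[\kappa]^2_\kappa$: the pairs from $\kappa$ can be colored with $\kappa$ colors so that all colors appear on every set of size $\kappa$.
Applications to chain conditions and to Abelian groups call for more, namely, for a prescribed color to be constant on a rectangle $a\times b$,
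with $a$ and $b$ taken from a given family of small sets. This is the content of Shelah's principle $\pr_1$.

At successors of singular cardinals, Eisworth \cite{Eis13} and Rinot \cite{Rin12} passed from colorings of the first kind to colorings of the second
by means of a map that collapses rectangles to points. Rinot and Zhang isolated the following form of this idea.
Here and below, $\kappa$ is a regular uncountable cardinal.

\begin{defn}[\cite{RZ21}]\label{defpl1}
For cardinals $\theta,\chi\le\kappa$, we say that $\pl_1(\kappa,\theta,\chi)$ holds if some map $\mathbf t$ from $[\kappa]^2$ to triples of ordinals has these two properties:
\begin{itemize}
\item $\mathbf t(\alpha,\beta)=(\tau^*,\alpha^*,\beta^*)$ implies $\tau^*\le\alpha^*\le\alpha<\beta^*\le\beta$;
\item whenever $\sigma<\chi$ and $\mathcal A$ is a family of $\kappa$ many pairwise disjoint subsets of $\kappa$ of order type $\sigma$,
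there is a stationary $S\s\kappa$ such that, for any $(\alpha^*,\beta^*)\in[S]^2$ and any $\tau^*<\min\{\theta,\alpha^*\}$,
some $a<b$ from $\mathcal A$ satisfy $\mathbf t[a\times b]=\{(\tau^*,\alpha^*,\beta^*)\}$.
\end{itemize}
\end{defn}

The purpose of this paper is to give a simple proof of the following.

\begin{thma} Let $\chi$ be an infinite regular cardinal with $\chi^+<\kappa$. Each of the following implies $\pl_1(\kappa,\kappa,\chi)$:
\begin{enumerate}
\item $\square(\kappa)$ holds;
\item some stationary subset of $E^\kappa_{\ge\chi}$ does not reflect;
\item $\kappa$ is inaccessible, and some stationary subset of $E^\kappa_{\ge\chi}$ does not reflect at inaccessibles.
\end{enumerate}
\end{thma}

This is the main theorem of Rinot and Zhang \cite[Theorem~C]{RZ21}, except that their conclusion in Clause~(3) is the weaker $\pl_1(\kappa,\chi^+,\chi)$.
Under the hypothesis of that clause, Shelah \cite[Conclusion~4.8]{Sh365} obtained strong colorings with $\theta$ colors for each $\theta<\kappa$
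(see also the survey in \cite[\S1]{RZ23b}). We are not aware of an earlier proof for $\theta=\kappa$,
which follows here by keeping only the first coordinate of $\mathbf t$. For instance:

\begin{corb} If $\kappa$ is inaccessible and has a stationary subset that does not reflect at inaccessibles, then $\kappa\nrightarrow[\kappa]^2_\kappa$.
\end{corb}

The proof in \cite{RZ21} treats four cases, each with its own verification.
It relies on two variants of the oscillation oracle $\pl_6$ of \cite{Rin14b}, on several club-guessing theorems, and on a nonsaturation theorem from \cite{Sh365}.
The sequel \cite[\S4]{RZ23a} offers another route, by giving conditions under which $\pr_1(\kappa,\kappa,\kappa,\chi)$ implies $\pl_1(\kappa,\kappa,\chi)$.
That route needs a strong coloring with $\kappa$ colors as its input; for Clauses (1) and (2), such colorings are the main results of \cite{Rin14a} and \cite{Rin14b}.

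The proof below quotes only Fodor's lemma and Solovay's theorem that a stationary subset of a regular uncountable cardinal $\mu$ splits into $\mu$ many stationary sets.
Its outline is that of Shelah \cite{Sh572}, Rinot \cite{Rin14b}, and Rinot and Zhang: the ordinals below $\kappa$ get labels from a smaller cardinal,
and the labels met along a walk single out certain steps of that walk. There are three simplifications.

$\br$ The oracle $\pl_6$ has to locate the point at which two sequences of labels were glued together.
We only recover one label $i$ from the upper part of the walk and one label $j$ from the lower part, which takes no more than pressing down.
The upper part is prepared first. Then $j$ is drawn from a stationary set that tells us how many steps to count from the last occurrence of $i$.

$\br$ We do not fix $\beta^*$ in advance. Instead, we show that for each pair $(\tau^*,\alpha^*)$ only boundedly many $\beta^*$ fail.
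This allows $\beta^*$ to vary with $i$, and it eliminates club guessing from Clause~(2).

$\br$ All three hypotheses are reduced to one property of a $C$-sequence (see Theorem~\ref{main}).
It asks for $\kappa$ many sets through which walks can be steered, but allows them to overlap a little,
so they can be found as a row of a matrix in the style of Ulam and Hajnal \cite{Haj69}.
With $\kappa$ colors available in all cases, $\alpha^*$ becomes a part of the color, and no second walk is needed to find it.

Clauses (1) and (3) still use one club-guessing lemma each. These lemmas are known, and we include their short proofs.

\subsection{Organization of this paper}
Section~\ref{warmup} recalls walks on ordinals and introduces gates, fences and large sets.
Section~\ref{extraction} contains the lemma that takes the place of $\pl_6$.
In Section~\ref{transformation}, a transformation is built from a family of large sets.
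Sections \ref{clause2}, \ref{clause1} and \ref{clause3} supply such a family under Clauses (2), (1) and (3) of Theorem~A, respectively.

\subsection{Notation and conventions}
An \emph{inaccessible} is a regular uncountable limit cardinal.
The set of ordinals below $\kappa$ of cofinality $\sigma$ is $E^\kappa_\sigma$, and $E^\kappa_{\ge\sigma}$, $E^\kappa_{<\sigma}$ have the obvious meaning.
For $S\s\kappa$, $\Tr(S)$ is the set of $\gamma<\kappa$ at which $S$ \emph{reflects}, that is, $\cf(\gamma)>\omega$ and $S\cap\gamma$ is stationary in $\gamma$.
For a set of ordinals $X$, put $\acc(X):=\{\gamma\in X\mid \sup(X\cap\gamma)=\gamma>0\}$, $\nacc(X):=X\setminus\acc(X)$,
and $[X]^2:=\{(\alpha,\beta)\in X\times X\mid\alpha<\beta\}$.
The families of subsets of $X$ of size $<\nu$ and of size $\le\nu$ are $[X]^{<\nu}$ and $[X]^{\le\nu}$.
By $a<b$ we mean that every element of $a$ is below every element of $b$.
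A set $X\s\alpha$ is \emph{cofinal} in $\alpha$ if $X\setminus\xi\neq\emptyset$ for all $\xi<\alpha$; here $\alpha$ may be a successor.
Unless stated otherwise, clubs are clubs in $\kappa$.

\section{Warming up}\label{warmup}

In this section, $\vec C=\langle C_\alpha\mid\alpha<\kappa\rangle$ is a \emph{$C$-sequence}: each $C_\alpha$ is a closed cofinal subset of $\alpha$.

\subsection{Walks and gates}
\begin{defn}[Todorcevic, \cite{Tod87}]
Let $(\alpha,\beta)\in[\kappa]^2$. The \emph{walk} from $\beta$ to $\alpha$ is the sequence $\beta=\beta_0>\dots>\beta_l=\alpha$ given by $\beta_{k+1}:=\min(C_{\beta_k}\setminus\alpha)$.
We write $\tr(\alpha,\beta):=\langle\beta_k\mid k<l\rangle$, use the same symbol for the set of its terms, and let
$$\lambda(\alpha,\beta):=\max\{\sup(C_\xi\cap\alpha)\mid\xi\in\tr(\alpha,\beta)\}.$$
\end{defn}

The first lemma is standard.

\begin{lemma}\label{concat} If $\lambda(\delta,\beta)<\alpha<\delta<\beta<\kappa$, then $\tr(\alpha,\beta)=\tr(\delta,\beta)\conc\tr(\alpha,\delta)$.
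In particular, $\delta\in\tr(\alpha,\beta)$.
\end{lemma}
\begin{proof} For $\xi\in\tr(\delta,\beta)$, the set $C_\xi$ misses $[\alpha,\delta)$, so $\min(C_\xi\setminus\alpha)=\min(C_\xi\setminus\delta)$.
\end{proof}

\begin{defn} For a nonempty $x\s\kappa$ and $\delta<\min(x)$, let $\lambda(\delta,x):=\sup_{\beta\in x}\lambda(\delta,\beta)$.
If $\lambda(\delta,x)<\delta$, then we call $\delta$ a \emph{gate} for $x$.
\end{defn}

Thus all walks from $x$ to ordinals slightly below a gate pass through that gate.
A more demanding notion of this kind underlies the characteristic $\chi_1(\vec C)$ of \cite[\S3]{RZ23a}.
The next lemma will be used to find gates. The ordinal $\xi_\beta$ in its proof is the one denoted by $\eth_{\gamma,\beta}$ in \cite{RZ21}.

\begin{lemma}\label{gates} Let $\gamma<\kappa$ be a nonzero limit ordinal, and let $x\s\kappa\setminus(\gamma+1)$ satisfy $0<|x|<\cf(\gamma)$.
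Then there are $\eta<\gamma$ and $y\s\kappa$ with $0<|y|\le|x|$ such that:
\begin{enumerate}
\item $\sup(C_\xi\cap\gamma)=\gamma$ for all $\xi\in y$;
\item if $\delta\in(\eta,\gamma)\cap\bigcap_{\xi\in y}C_\xi$ and $\sup(\delta\cap\bigcup_{\xi\in y}C_\xi)<\delta$, then $\delta$ is a gate for $x$.
\end{enumerate}
\end{lemma}
\begin{proof} For $\beta\in x$, let $\xi_\beta$ be the first term $\xi$ of $\tr(\gamma,\beta)\conc\langle\gamma\rangle$ with $\sup(C_\xi\cap\gamma)=\gamma$.
Put $y:=\{\xi_\beta\mid\beta\in x\}$.
As $|x|<\cf(\gamma)$, there is $\eta<\gamma$ such that $\sup(C_\xi\cap\gamma)\le\eta$ whenever $\beta\in x$ and $\xi$ precedes $\xi_\beta$ in that sequence.
Let $\delta$ be as in (2), and let $\beta\in x$. The walk from $\beta$ to $\delta$ follows the walk from $\beta$ to $\gamma$ as far as $\xi_\beta$, and then steps to $\delta$.
Hence $\lambda(\delta,x)\le\max\{\eta,\sup(\delta\cap\bigcup_{\xi\in y}C_\xi)\}<\delta$.
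\end{proof}

\subsection{Fences and large sets}
The following notions are relative to $\vec C$ and to two infinite regular cardinals $\chi\le\nu$ with $\nu^+<\kappa$.

\begin{defn}\label{deflarge} A \emph{fence} is a set $G\in[\kappa]^{\le\nu}$ that contains a gate for every nonempty $x\in[\kappa]^{<\chi}$ with $\min(x)>\sup(G)$.
A set $A\s\kappa$ is \emph{large} if $A\cap D$ includes a fence for every club $D$.
\end{defn}

Supersets of large sets are large, and a large set stays large when $\nu$ is increased.

\begin{lemma}\label{pressing} Suppose that $A$ is large, and that $\mathcal B\s[\kappa]^{<\chi}$ consists of $\kappa$ many pairwise disjoint nonempty sets.
Then there is $\zeta<\kappa$ such that, for stationarily many $\delta\in A$, some $b\in\mathcal B$ satisfies $\delta<\min(b)$ and $\lambda(\delta,b)=\zeta$.
\end{lemma}
\begin{proof} Every fence lies below some member of $\mathcal B$. So the set of $\delta\in A$ that are gates for members of $\mathcal B$ meets every club. Now apply Fodor's lemma.
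\end{proof}

\begin{lemma}\label{pigeon} Let $\mathcal F$ be a family of fewer than $\kappa$ subsets of $\kappa$.
If every club includes a fence that is a subset of some member of $\mathcal F$, then $\mathcal F$ has a large member.
\end{lemma}
\begin{proof} Otherwise, choose for each member of $\mathcal F$ a club witnessing that it is not large. The intersection of these clubs contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{disjoint} Let $\mu:=\nu^+$. Suppose that $\langle A_\tau\mid\tau<\mu\rangle$ is a sequence of large sets, and that each ordinal is in $A_\tau$ for at most $\nu$ many $\tau$.
Then there are $\mu$ many pairwise disjoint large sets.
\end{lemma}
\begin{proof} Define $h:\kappa\rightarrow\mu$ by $h(\delta):=\sup\{\tau<\mu\mid\delta\in A_\tau\}$, and let $\tau<\mu$.
A fence $G\s A_\tau$ has size at most $\nu$, so $h[G]\s[\tau,\tau')$ for some $\tau'<\mu$.
By Lemma~\ref{pigeon}, there is $\tau'<\mu$ for which the $h$-preimage of $[\tau,\tau')$ is large.
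As $\tau$ was arbitrary and $\mu$ is regular, there are $\mu$ many pairwise disjoint intervals with large preimages.
\end{proof}

\section{A substitute for oscillation}\label{extraction}

In this section, $\nu$ is an infinite regular cardinal and $\mu:=\nu^+$.
For each $j<\mu$, choose a cofinal $c_j\s j$ of order type $\cf(j)$, and define $o:[\mu]^2\rightarrow\nu$ by $o(i,j):=\otp(c_j\cap i)$.

\begin{defn}\label{defd} For a finite $z\s\mu$ with $|z|\ge2$, let $d(z)$ be the lexicographically least pair in $[z]^2$ at which $o$ attains its maximum over $[z]^2$.
\end{defn}

Maximizing $o$ is also the first step in the construction of $\pl_6$ in \cite[\S2]{Rin14b} and \cite[\S3]{RZ21}, and the computation below is adapted from there.
Related maps on finite sets are studied in \cite{FBR17} and \cite[\S4]{FR23}. The point is that this first step is all we shall need.

\begin{lemma}\label{extract} Let $I,J\s E^\mu_\nu$ be stationary in $\mu$. Suppose that $i\in x_i\in[\mu]^{<\nu}$ for all $i\in I$, and that $j\in y_j\in[\mu]^{<\nu}$ for all $j\in J$.
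Then there are $i\in I$ and $j\in J$ such that $i<j$, $i\notin y_j$, and $d(z)=(i,j)$ for every finite $z$ with $\{i,j\}\s z\s x_i\cup y_j$.
\end{lemma}
\begin{proof} By Fodor's lemma, we may assume that all the sets $x_i\cap i$ and $y_j\cap j$ are subsets of one ordinal below $\mu$.
That ordinal is the union of a $\s$-increasing $\nu$-sequence of sets of size $<\nu$, and each of its subsets of size $<\nu$ is covered by a term of the sequence.
So, shrinking $I$ and $J$ to stationary subsets, we may successively find $r\in[\mu]^{<\nu}$ and $s<\nu$ such that, for all $i\in I$ and $j\in J$:
\begin{enumerate}
\item[(a)] $x_i\cap i\s r$ and $y_j\cap j\s r$;
\item[(b)] $o$ is at most $s$ on $[r\cup x_i]^2$ and on $[r\cup y_j]^2$.
\end{enumerate}
Intersecting $I$ with a club in $\mu$, we also get that $\sup(x_i)<i'$ for all $(i,i')\in[I]^2$.

Choose $j\in J$ such that $\otp(I\cap(\eta,j))>\nu$ for all $\eta<j$; club many ordinals below $\mu$ have this property.
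As $\otp(c_j)=\nu$, there is $\eta<j$ with $o(\eta,j)>s$.
The intervals $[i,\sup(x_i)]$, for $i\in I\cap(\eta,j)$, are pairwise disjoint subsets of $j$, arranged in order type $>\nu$.
So we may fix $i\in I\cap(\eta,j)$ whose interval misses $c_j$. Then
\begin{equation}\tag{$\star$} o(\alpha,j)=o(i,j)>s\quad\text{for all }\alpha\in x_i\setminus i.\end{equation}
In particular, $i\notin y_j$, by (b).

Consider any $(\alpha,\beta)\in[x_i\cup y_j]^2$ with $o(\alpha,\beta)>s$.
By (a) and (b), one of $\alpha,\beta$ is in $x_i\setminus i$ and one is in $y_j\setminus j$.
Since $x_i\s j$, this means that $\alpha\in x_i\setminus i$ and $\beta\in y_j\setminus j$.
If $\beta>j$, then $o(\alpha,\beta)\le o(j,\beta)\le s$. Hence $\beta=j$.
Together with $(\star)$, this shows that $d(z)=(i,j)$ for every $z$ as in the statement.
\end{proof}

\section{The transformation}\label{transformation}

This section is devoted to the proof of the following theorem.

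\begin{thm}\label{main} Let $\chi\le\nu$ be infinite regular cardinals with $\nu^+<\kappa$.
Suppose that, relative to some $C$-sequence, there is a $\kappa$-sequence of large sets such that each ordinal belongs to at most $\nu$ of its terms.
Then $\pl_1(\kappa,\kappa,\chi)$ holds.
\end{thm}

Reindex the given sequence as $\langle A_p\mid p\in[\kappa]^2\rangle$, put $\mu:=\nu^+$, and fix:
\begin{itemize}
\item a map $g:\nu\times\kappa\rightarrow[\kappa]^2$ such that, whenever $\varepsilon\in A_p$, there is $\iota<\nu$ with $g(\iota,\varepsilon)=p$;
\item pairwise disjoint large sets $\langle H_i\mid i<\mu\rangle$, using Lemma~\ref{disjoint};
\item a partition $\langle J_{m,n,\iota}\mid m,n<\omega,\ \iota<\nu\rangle$ of $E^\mu_\nu$ into stationary subsets of $\mu$.
\end{itemize}
The \emph{labels} of the walk from $\beta$ to $\alpha$ form the finite set
$$L(\alpha,\beta):=\{i<\mu\mid \tr(\alpha,\beta)\cap H_i\neq\emptyset\}.$$

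\begin{defn}\label{deft} Given $(\alpha,\beta)\in[\kappa]^2$, write $\tr(\alpha,\beta)=\langle\beta_k\mid k<l\rangle$, and compute as follows:
\begin{itemize}
\item let $(i,j):=d(L(\alpha,\beta))$, where $d$ is the map of Definition~\ref{defd};
\item let $k$ be the largest index with $\beta_k\in H_i$, and let $m,n,\iota$ be such that $j\in J_{m,n,\iota}$;
\item let $\beta^*:=\beta_{k-m}$ and $(\tau^*,\alpha^*):=g(\iota,\beta_{k+n})$.
\end{itemize}
If all of these objects are defined and $\alpha^*\le\alpha$, put $\mathbf t(\alpha,\beta):=(\tau^*,\alpha^*,\beta^*)$.
In any other case, put $\mathbf t(\alpha,\beta):=(0,\alpha,\beta)$.
\end{defn}

The first requirement of Definition~\ref{defpl1} is clearly met.
For the second, let $\mathcal A\s[\kappa]^{<\chi}$ be a family of $\kappa$ many pairwise disjoint nonempty sets.
We first take care of the lower part of the walk.

\begin{lemma}\label{lower} There is a club $D$ such that, for all $\varepsilon\in D$, $\eta<\varepsilon$ and $j<\mu$,
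some $a\in\mathcal A$ satisfies $a\s(\eta,\varepsilon)$ and $j\in\bigcap_{\alpha\in a}L(\alpha,\varepsilon)$.
\end{lemma}
\begin{proof} Let $D'$ be the club of nonzero limit ordinals $\xi<\kappa$ such that every nonempty final segment of $\xi$ includes a member of $\mathcal A$.
For $\eta<\kappa$ and $j<\mu$, choose a fence $G_{\eta,j}\s H_j\cap D'\setminus(\eta+1)$.
Let $D$ be the club of all $\varepsilon<\kappa$ such that $\sup(G_{\eta,j})<\varepsilon$ whenever $\eta<\varepsilon$ and $j<\mu$.

Given $\varepsilon,\eta,j$ as in the statement, let $\xi\in G_{\eta,j}$ be a gate for $\{\varepsilon\}$.
Choose $a\in\mathcal A$ with $a\s\xi$ and $\min(a)>\max\{\eta,\lambda(\xi,\varepsilon)\}$.
By Lemma~\ref{concat}, $\xi\in\tr(\alpha,\varepsilon)\cap H_j$ for all $\alpha\in a$.
\end{proof}

Fix such a club $D$. By Lemma~\ref{pressing}, fix also an ordinal $\zeta^*<\kappa$, a stationary $B\s\kappa$, and, for each $\delta\in B$,
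a set $b_\delta\in\mathcal A$ with $\delta<\min(b_\delta)$ and $\lambda(\delta,b_\delta)=\zeta^*$.
For $p=(\tau^*,\alpha^*)$ in $[\kappa]^2$, let $B_p$ be the set of all $\delta\in B$ for which \emph{no} $a\in\mathcal A$ satisfies
$$a<b_\delta\quad\text{and}\quad\mathbf t[a\times b_\delta]=\{(\tau^*,\alpha^*,\delta)\}.$$

\begin{lemma}\label{bounded} For every $p=(\tau^*,\alpha^*)$ in $[\kappa]^2$, the set $B_p$ is bounded in $\kappa$.
\end{lemma}
\begin{proof} Suppose not. For each $i<\mu$, apply Lemma~\ref{pressing} to $H_i$ and $\{\{\delta\}\mid\delta\in B_p\}$.
As $\mu<\kappa$, we obtain one ordinal $\zeta<\kappa$, which we take to be above $\zeta^*$ and $\alpha^*$, with the following property:
for every $i<\mu$, there are cofinally many $\xi\in H_i$ such that $\lambda(\xi,\delta)\le\zeta$ for some $\delta\in B_p$ above $\xi$.

\emph{The upper part.} Fix a fence $G\s A_p\cap D\setminus(\zeta+1)$. For each $i\in E^\mu_\nu$, choose $\xi_i\in H_i$ and $\delta_i\in B_p$ such that
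$$\sup(G)<\xi_i<\delta_i\quad\text{and}\quad\lambda(\xi_i,\delta_i)\le\zeta.$$
Each $b_{\delta_i}$ has a gate in $G$, and $|G|\le\nu$. So there are $\varepsilon\in G$ and a stationary $I\s E^\mu_\nu$ such that $\varepsilon$ is a gate for $b_{\delta_i}$ for all $i\in I$.
As $\zeta<\varepsilon$, Lemma~\ref{concat} shows that, for all $i\in I$ and $\beta\in b_{\delta_i}$,
\begin{equation}\label{upper}
\tr(\varepsilon,\beta)=\tr(\delta_i,\beta)\conc\tr(\varepsilon,\delta_i)\quad\text{and}\quad\xi_i\in\tr(\varepsilon,\delta_i)\cap H_i.
\end{equation}
Shrinking $I$ to a stationary subset, fix $m,n<\omega$ such that, for all $i\in I$,
the sequence $\tr(\varepsilon,\delta_i)$ has length $m+n$, and $m$ is the largest index at which it takes a value in $H_i$.
If $\cf(\varepsilon)\le\nu$, then shrink $I$ once more, so that $\sup_{i\in I}\lambda(\varepsilon,b_{\delta_i})<\varepsilon$.
Now, whatever the cofinality of $\varepsilon$, for every $j<\mu$ we have
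$$\eta_j:=\sup(\{\zeta\}\cup\{\lambda(\varepsilon,b_{\delta_i})\mid i\in I\cap j\})<\varepsilon.$$

\emph{The lower part.} As $\varepsilon\in A_p$, there is $\iota<\nu$ with $g(\iota,\varepsilon)=p$. Put $J:=J_{m,n,\iota}$.
As $\varepsilon\in D$, for each $j\in J$ we may choose $a_j\in\mathcal A$ such that
\begin{equation}\label{lowereq}
a_j\s(\eta_j,\varepsilon)\quad\text{and}\quad j\in L(\alpha,\varepsilon)\text{ for all }\alpha\in a_j.
\end{equation}

\emph{Gluing.} For $i\in I$ and $j\in J$, let
$$x_i:=\bigcup\nolimits_{\beta\in b_{\delta_i}}L(\varepsilon,\beta)\quad\text{and}\quad y_j:=\bigcup\nolimits_{\alpha\in a_j}L(\alpha,\varepsilon).$$
These sets have size $<\nu$, and, by \eqref{upper} and \eqref{lowereq}, $i\in x_i$ and $j\in y_j$. Let $i<j$ be given by Lemma~\ref{extract}.
Consider any $\alpha\in a_j$ and $\beta\in b_{\delta_i}$.
Since $\lambda(\varepsilon,\beta)\le\eta_j<\alpha<\varepsilon<\beta$, Lemma~\ref{concat} and \eqref{upper} give
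$$\tr(\alpha,\beta)=\tr(\delta_i,\beta)\conc\tr(\varepsilon,\delta_i)\conc\tr(\alpha,\varepsilon).$$
It follows that $\{i,j\}\s L(\alpha,\beta)\s x_i\cup y_j$, and hence $d(L(\alpha,\beta))=(i,j)$.
So the computation of $\mathbf t(\alpha,\beta)$ uses our $i$, $m$, $n$ and $\iota$.

As $i\notin y_j$, the third block above misses $H_i$. Therefore $\beta_k$ is the term of index $m$ in the second block.
This makes $\beta_{k-m}$ the first term of the second block, namely $\delta_i$, and $\beta_{k+n}$ the first term of the third block, namely $\varepsilon$.
Since $g(\iota,\varepsilon)=(\tau^*,\alpha^*)$ and $\alpha^*<\zeta<\alpha$, we get $\mathbf t(\alpha,\beta)=(\tau^*,\alpha^*,\delta_i)$.
Thus $a_j$ witnesses that $\delta_i\notin B_p$, a contradiction.
\end{proof}

By Lemma~\ref{bounded}, $S:=\{\delta\in B\mid \sup(B_p)<\delta\text{ for all }p\in[\delta]^2\}$ is stationary.
If $\tau^*<\alpha^*<\beta^*$ and $\beta^*\in S$, then $\beta^*\in B\setminus B_{(\tau^*,\alpha^*)}$,
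so some $a\in\mathcal A$ satisfies $a<b_{\beta^*}$ and $\mathbf t[a\times b_{\beta^*}]=\{(\tau^*,\alpha^*,\beta^*)\}$.
This proves Theorem~\ref{main}.\qed

\section{Clause~(2) of Theorem~A}\label{clause2}

From now on, $\chi$ is an infinite regular cardinal with $\chi^+<\kappa$.

Suppose that $\Gamma\s E^\kappa_{\ge\chi}$ is stationary and does not reflect.
Choose a $C$-sequence with $\acc(C_\alpha)\cap\Gamma=\emptyset$ for all $\alpha<\kappa$, and let $\nu:=\chi$.
If $\gamma\in\Gamma$, then $\lambda(\gamma,\beta)<\gamma$ for every $\beta>\gamma$; since $\cf(\gamma)\ge\chi$, the singleton $\{\gamma\}$ is a fence.
So all stationary subsets of $\Gamma$ are large. Split $\Gamma$ into $\kappa$ many of them and apply Theorem~\ref{main}.\qed

\section{Clause~(1) of Theorem~A}\label{clause1}

In this section we assume $\square(\kappa)$. That is, there is a $C$-sequence that is \emph{coherent}, meaning that $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma\in\acc(C_\alpha)$,
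and has no \emph{thread}, meaning a club $C$ with $C_\gamma=C\cap\gamma$ for all $\gamma\in\acc(C)$.

It is known that such a sequence can be made to guess clubs (see \cite{BR19} and \cite[Lemma~5.1]{RZ21}).
The proof uses Shelah's method of dropping into a club \cite{Sh365}.

\begin{lemma}\label{squareguess} There is a coherent $C$-sequence such that, for each $\sigma\in\{\chi,\chi^+\}$ and each club $D$,
some $\gamma\in E^\kappa_\sigma$ satisfies $\sup(\nacc(C_\gamma)\cap D)=\gamma$.
\end{lemma}
\begin{proof} Start with a coherent $C$-sequence having no thread. For a club $D$, let
$$C^D_\alpha:=C_\alpha\cup\{\sup(D\cap\xi)\mid\xi\in C_\alpha\}.$$
Any $\delta\in C^D_\alpha\setminus C_\alpha$ is equal to $\sup(D\cap\min(C_\alpha\setminus\delta))$, so at most one point is added to each gap of $C_\alpha$.
Hence no accumulation points are added, and $\langle C^D_\alpha\mid\alpha<\kappa\rangle$ is again a coherent $C$-sequence.

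Suppose that none of these sequences is as required. Since $\omega_1<\kappa$, we can recursively choose a $\s$-decreasing sequence of clubs $\langle D_k\mid k<\omega_1\rangle$
and cardinals $\sigma_k\in\{\chi,\chi^+\}$ such that $\nacc(C_\gamma^{D_k})\cap D_{k+1}$ is bounded in $\gamma$ for all $\gamma\in E^\kappa_{\sigma_k}$.
Let $D:=\bigcap_{k<\omega_1}D_k$, and let $\sigma$ be equal to $\sigma_k$ for uncountably many $k$.

There is $\gamma\in E^\kappa_\sigma$ with $\sup(D\cap\gamma\setminus C_\gamma)=\gamma$.
For otherwise, Fodor's lemma gives $\eta<\kappa$ and a stationary $T\s\acc(D)\setminus(\eta+1)$ with $D\cap(\eta,\gamma)\s C_\gamma$ for all $\gamma\in T$.
Then $\gamma\in\acc(C_{\gamma'})$ for all $(\gamma,\gamma')\in[T]^2$, and $\bigcup_{\gamma\in T}C_\gamma$ is a thread.

Fix such a $\gamma$. Whether or not $\cf(\gamma)$ is countable, in any uncountable sequence of bounded subsets of $\gamma$, infinitely many terms have a common bound below $\gamma$.
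So there are $\eta\in D\cap\gamma\setminus C_\gamma$ and an infinite $K\s\omega_1$ such that $\nacc(C_\gamma^{D_k})\cap D_{k+1}\s\eta$ for all $k\in K$.
Let $\xi:=\min(C_\gamma\setminus\eta)$, so that $\eta<\xi$ and $[\eta,\xi]$ misses $\acc(C_\gamma)$.
The ordinals $\xi_k:=\sup(D_k\cap\xi)$ form a nonincreasing sequence in $[\eta,\xi]$, and $\xi_k\in\nacc(C^{D_k}_\gamma)\cap D_k$.
For each $k\in K$, we get that $\xi_k\notin D_{k+1}$, and hence $\xi_{k+1}<\xi_k$. As $K$ is infinite, this is impossible.
\end{proof}

We walk along a sequence given by Lemma~\ref{squareguess}, and let $\nu:=\chi$.
By coherence, in Lemma~\ref{gates} we have $C_\xi\cap\gamma=C_\gamma$ for all $\xi\in y$. So, for every nonzero limit $\gamma<\kappa$:
\begin{itemize}
\item[$(*)$] if $x\s\kappa\setminus(\gamma+1)$ and $0<|x|<\cf(\gamma)$, then all sufficiently large elements of $\nacc(C_\gamma)$ are gates for $x$.
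\end{itemize}
In particular, every club $D$ includes a fence: take $\gamma\in E^\kappa_\chi$ as in Lemma~\ref{squareguess}, and a subset of $\nacc(C_\gamma)\cap D$ of size $\chi$ that is cofinal in $\gamma$.
For $\zeta<\tau<\kappa$, let
$$A_{\zeta,\tau}:=\{\delta\in(\tau,\kappa)\mid\lambda(\tau,\delta)\le\zeta\}.$$

\begin{lemma} For stationarily many $\tau<\kappa$, there is $\zeta<\tau$ such that $A_{\zeta,\tau}$ is large.
\end{lemma}
\begin{proof} Given a club $D$, fix $\gamma\in E^\kappa_{\chi^+}$ with $\sup(\nacc(C_\gamma)\cap D)=\gamma$.
Every club includes a fence $G$ with $\min(G)>\gamma$. As $|G|<\cf(\gamma)$, $(*)$ provides a gate $\tau\in D\cap\gamma$ for the set $G$ itself,
and then $G\s A_{\zeta,\tau}$ for $\zeta:=\lambda(\tau,G)<\tau$.
By Lemma~\ref{pigeon}, $A_{\zeta,\tau}$ is large for some $\tau\in D\cap\gamma$ and $\zeta<\tau$.
\end{proof}

By Fodor's lemma, there are $\zeta<\kappa$ and a stationary $T\s\kappa\setminus(\zeta+2)$ such that $A_{\zeta,\tau}$ is large for all $\tau\in T$.
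If $\tau\in T$ and $\delta\in A_{\zeta,\tau}$, then $\tau\in\tr(\zeta+1,\delta)$, by Lemma~\ref{concat}.
So each $\delta$ belongs to only finitely many terms of $\langle A_{\zeta,\tau}\mid\tau\in T\rangle$, and Theorem~\ref{main} applies.\qed

\section{Clause~(3) of Theorem~A}\label{clause3}

In this section, $\kappa$ is inaccessible, and $S\s E^\kappa_{\ge\chi}$ is a stationary set that does not reflect at inaccessibles.
Intersecting $S$ with a club, we may assume that it consists of uncountable cardinals. Then $\Tr(S)$ consists of singular cardinals.

If some club $D$ misses $\Tr(S)$, then $S\cap D$ does not reflect, and we are done by Section~\ref{clause2}.
So, by Fodor's lemma, we may fix a regular uncountable $\sigma<\kappa$ for which $\Gamma:=\Tr(S)\cap E^\kappa_\sigma$ is stationary.
Each $\gamma\in\Gamma$ has a club subset consisting of ordinals of cofinality $<\sigma$.
Hence $S\cap E^\kappa_{<\sigma}$ reflects at all points of $\Gamma$, and in particular it is stationary. Replacing $S$ by this set, we have
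$$\chi<\sigma,\qquad S\s E^\kappa_{<\sigma},\qquad\Gamma\s\Tr(S)\cap E^\kappa_\sigma.$$

For $\gamma\in\Gamma$, call a set $X\s\gamma$ \emph{rich in $\gamma$} if $\sup\{\cf(\delta)\mid\delta\in X\}=\gamma$.
A rich set is cofinal in $\gamma$ and has a rich subset of size $\sigma$. If a union of fewer than $\sigma$ sets is rich, then so is one of them.

The next lemma is a weak form of the club-guessing theorem quoted in \cite{RZ21} from \cite{Hof13}.
The method of proof is again Shelah's; see \cite{Sh365,ES09}.

\begin{lemma}\label{richguess} There are a cardinal $\theta<\kappa$ and sets $e_\gamma\in[\gamma]^{\le\theta}$, for $\gamma\in\Gamma$,
such that for every club $D$ there is $\gamma\in\Gamma$ for which $e_\gamma\cap D$ is rich in $\gamma$.
\end{lemma}
\begin{proof} It is enough to find a sequence with this guessing property such that $|e_\gamma|<\gamma$ for all $\gamma\in\Gamma$.
Indeed, suppose that for each cardinal $\theta<\kappa$ there is a club $D_\theta$ such that $e_\gamma\cap D_\theta$ is not rich whenever $|e_\gamma|\le\theta$.
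The diagonal intersection $D$ of these clubs satisfies $D\s(|e_\gamma|+1)\cup D_{|e_\gamma|}$, so no $e_\gamma\cap D$ is rich.
Hence, for some $\theta$, the sets $e_\gamma$ of size $\le\theta$ already guess all clubs, and the others may be replaced by $\emptyset$.

Suppose, then, that there is no such sequence. By recursion on $n<\omega$, we define clubs $D_n$ and sets $e^n_\gamma\in[\gamma]^{<\gamma}$ for $\gamma\in\Gamma$.
Let $e^0_\gamma$ be a cofinal subset of $\gamma$ of size $\sigma$.
Given $\langle e^n_\gamma\mid\gamma\in\Gamma\rangle$, choose a club $D_n$ such that, for all $\gamma\in\Gamma$,
$$\theta^n_\gamma:=\sup\{\cf(\xi)\mid\xi\in e^n_\gamma\cap D_n\}<\gamma.$$
Obtain $e^{n+1}_\gamma$ from $e^n_\gamma$ by replacing each of its elements $\xi$ as follows:

$\br$ If $\xi\notin D_n$, replace it by $\sup(D_n\cap\xi)$.

$\br$ If $\xi\in D_n$, replace it by the elements of a cofinal subset of $\xi$ of size $\cf(\xi)$.

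\noindent As $\gamma$ is a cardinal and $\theta^n_\gamma<\gamma$, we still have $|e_\gamma^{n+1}|<\gamma$.

Let $D:=\bigcap_{n<\omega}D_n$. Since $\kappa$ is inaccessible, the cofinalities of the elements of $D$ are unbounded in $\kappa$,
so there is $\gamma\in\Gamma$ in which $D\cap\gamma$ is rich.
As $\cf(\gamma)>\omega$, we may pick $\delta\in D\cap\gamma$ with $\cf(\delta)>\sup_{n<\omega}\theta^n_\gamma$. Then $\delta$ belongs to no $e^n_\gamma$.
If $\xi\in e^n_\gamma$ is above $\delta$, then in either of the two cases some replacement of $\xi$ lies in $[\delta,\xi)$, and hence in $(\delta,\xi)$.
Starting from an element of $e^0_\gamma$ above $\delta$, we obtain an infinite descending sequence of ordinals, a contradiction.
\end{proof}

Fix $\theta$ and $\langle e_\gamma\mid\gamma\in\Gamma\rangle$ as in the lemma, with $\theta\ge\sigma$.
Discard all ordinals $\le\theta$ from $S$ and $\Gamma$. The guessing property survives, as it may be applied to $D\setminus(\theta+1)$.
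We now absorb the sets $e_\gamma$ into a $C$-sequence in the usual way (cf.~\cite[Lemma~6.2]{RZ21}).

\begin{lemma}\label{swallow} There is a $C$-sequence such that, for all $\gamma\in S\cup\Gamma$ and $\xi<\kappa$ with $\sup(C_\xi\cap\gamma)=\gamma$:
\begin{enumerate}
\item $|C_\xi|<\gamma$;
\item if $\gamma\in\Gamma$, then $e_\gamma\setminus\cf(\xi)\s C_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $C_0:=\emptyset$ and $C_{\xi+1}:=\{\xi\}$. For a nonzero limit ordinal $\xi$, there are two cases.

$\br$ If $\xi$ is regular, let $C_\xi$ be a club in $\xi$ disjoint from $S$.
Then $\acc(C_\xi)$ misses both $S$ and $\Tr(S)$. Also $\xi\notin S\cup\Gamma$, since the elements of $S\cup\Gamma$ are above $\theta$ and have cofinality $\le\sigma$.
So there is nothing to check.

$\br$ If $\xi$ is singular, let $X_0$ be a cofinal subset of $\xi$ of size $\cf(\xi)$, and let
$$X_{n+1}:=X_n\cup\bigcup\{e_\gamma\mid\gamma\in\Gamma,\ \sup(X_n\cap\gamma)=\gamma\}.$$
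Let $C_\xi$ be the closure in $\xi$ of $\bigcup_{n<\omega}X_n\setminus\cf(\xi)$.
An infinite set of ordinals has no more limit points than elements, so $|C_\xi|\le\max\{\cf(\xi),\theta\}$.
Now let $\gamma$ be as in the statement. Then $\cf(\xi)\le\min(C_\xi)<\gamma$ and $\theta<\gamma$, which gives (1).
If $\gamma\in\Gamma$, then $\cf(\gamma)>\omega$, so $\sup(X_n\cap\gamma)=\gamma$ for some $n$. Then $e_\gamma\s X_{n+1}$, which gives (2).
\end{proof}

We walk along this sequence, and for the time being let $\nu:=\sigma$.

\begin{lemma}\label{richfence} If $\gamma\in\Gamma$, and $G\s e_\gamma$ is rich in $\gamma$ and has size $\sigma$, then $G$ is a fence.
\end{lemma}
\begin{proof} Let $x\in[\kappa]^{<\chi}$ be nonempty with $\min(x)>\sup(G)=\gamma$. Take $\eta$ and $y$ from Lemma~\ref{gates}, and put $Y:=\bigcup_{\xi\in y}C_\xi$.
Since $|y|<\cf(\gamma)$ and $\gamma$ is a cardinal, Lemma~\ref{swallow}(1) implies that $|Y|<\gamma$.
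Pick $\delta\in G$ with $\cf(\delta)>\max\{\eta,|Y|\}$. Then $\delta>\eta$ and $\sup(Y\cap\delta)<\delta$.
For each $\xi\in y$, we have $\delta>|C_\xi|\ge\cf(\xi)$, so $\delta\in C_\xi$ by Lemma~\ref{swallow}(2). Therefore $\delta$ is a gate for $x$.
\end{proof}

The last step uses the matrix associated with Todorcevic's maximal weight function $\rho_1$ \cite{Tod87,Tod07}. For $\tau\in S$ and $\zeta<\tau$, let
$$A_{\zeta,\tau}:=\{\delta\in(\tau,\kappa)\mid\otp(C_\xi\cap\tau)\le\zeta\text{ for all }\xi\in\tr(\tau,\delta)\}.$$

\begin{lemma} For every $\tau\in S$, there is $\zeta<\tau$ such that $A_{\zeta,\tau}$ is large.
\end{lemma}
\begin{proof} By Lemma~\ref{swallow}(1), each set $C_\xi\cap\tau$ is either bounded in the cardinal $\tau$ or of size $<\tau$. In both cases, its order type is below $\tau$.
So the sets $A_{\zeta,\tau}$, which increase with $\zeta$, cover $(\tau,\kappa)$, and $\cf(\tau)$ many of them suffice for this. Recall that $\cf(\tau)<\sigma$.

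Given a club $D$, pick $\gamma\in\Gamma$ in which $e_\gamma\cap D\setminus(\tau+1)$ is rich.
Then $e_\gamma\cap D\cap A_{\zeta,\tau}$ is rich in $\gamma$ for some $\zeta<\tau$, and, by Lemma~\ref{richfence}, it includes a fence.
Now appeal to Lemma~\ref{pigeon}.
\end{proof}

By Fodor's lemma, there are $\zeta<\kappa$ and a stationary $T\s S\setminus(\zeta+1)$ such that $A_{\zeta,\tau}$ is large for all $\tau\in T$.
Increase $\nu$ to a regular cardinal with $\max\{\sigma,\zeta\}<\nu<\kappa$. These sets remain large, and $\nu^+<\kappa$ because $\kappa$ is inaccessible.

Finally, fix $\delta<\kappa$. The ordinals $\xi$ and $\otp(C_\xi\cap\tau)$ determine $\min(C_\xi\setminus\tau)$.
So any $\tau<\delta$ can be recovered, one step of the walk at a time, from the finite sequence $\langle\otp(C_\xi\cap\tau)\mid\xi\in\tr(\tau,\delta)\rangle$.
If $\delta\in A_{\zeta,\tau}$, then all terms of this sequence are below $\nu$.
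Hence $\delta$ belongs to at most $\nu$ terms of $\langle A_{\zeta,\tau}\mid\tau\in T\rangle$.
An application of Theorem~\ref{main} completes the proof of Theorem~A.\qed

\end{document}
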